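\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hdg}[2]{{}^{#1}\mathrm{Hdg}^{#2}}
\DeclareMathOperator{\Hom}{Hom}

\title{Tautological classes and the Zariski closure of a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Shende's theorem on the weights of tautological classes, by extending the
tautological bundle from a simplicial complex to its Zariski closure.
\end{abstract}

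\maketitle

Fix a complex linear algebraic group $G$ and a space $X$ of finite type, which we may take to be a CW complex
with finitely many cells in each dimension. If $X$ is connected, let $\pi$ be its fundamental group, acting on the right
on the universal cover $\widetilde X$. The stack of $G$-local systems is the quotient by conjugation
$$Loc_G(X) = [R/G], \qquad R = \Hom(\pi, G).$$
The tautological bundle $\cT$ on $Loc_G(X) \times X$ is the principal $G$-bundle on $R \times X$ obtained from
$R \times \widetilde X \times G$ by identifying $(\rho, x\gamma, a)$ with $(\rho, x, \rho(\gamma) a)$ for $\gamma \in \pi$,
together with the equivariant structure
\begin{equation} \label{eq:action}
h \cdot (\rho, x, a) = (h \rho h^{-1}, x, ha).
\end{equation}
If $X$ is disconnected, $Loc_G(X)$ is the product of the stacks of its components, and $\cT$ is defined one component at a time.

Homology and cohomology have rational coefficients unless others are shown. Each $\xi \in \rH^{2k}(BG)$ gives a characteristic class
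$\xi(\cT) \in \rH^*(Loc_G(X)) \otimes \rH^*(X)$. Pairing the second factor with $C \in \rH^i(X)^\vee = \rH_i(X)$
produces the {\em tautological class}
$$\int_C \xi := \xi(\cT) / C \ \in \ \rH^{2k-i}(Loc_G(X)).$$

The cohomology of a variety or quotient stack $Z$ has a functorial mixed Hodge structure $(W_\bullet, F^\bullet)$ \cite{D3}.
Here a variety is a separated scheme of finite type over $\C$; it may be singular or reducible. Following \cite{S}, put
$$\Hdg{k}{d}(Z) := W_{2k} \rH^d(Z) \cap F^k \rH^d(Z, \C) \cap \overline{F}^k \rH^d(Z, \C).$$
Morphisms of mixed Hodge structures preserve these subspaces. We need three general facts from Deligne's theory.\footnote{The
appendix gives references, and recalls how to pass from varieties to quotient stacks.}
\begin{itemize}
\item[(a)] If a variety is the union of two closed subvarieties, the Mayer--Vietoris sequence is an exact sequence of mixed Hodge structures.
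\item[(b)] For a variety $Y$, the K\"unneth isomorphism $\rH^*([R/G] \times Y) \cong \rH^*([R/G]) \otimes \rH^*(Y)$ is an isomorphism of mixed Hodge structures.
\item[(c)] If $\cP$ is an {\em algebraic} principal $G$-bundle on a quotient stack $Z$, and $\xi \in \rH^{2k}(BG)$, then $\xi(\cP) \in \Hdg{k}{2k}(Z)$.
\end{itemize}

One cannot apply (c) to $\cT$, which in general fails to be algebraic even when $X$ is a variety. For a closed oriented surface and
$G = \mathrm{PGL}_n$, Hausel and Rodriguez-Villegas found the Hodge type of $\int_C c_k$ when $C$ is a point or a loop, and when $k = 2$.
They conjectured the remaining case \cite[Prop. 4.1.8, Rem. 4.1.9]{HRV}. Shende settled the question for all $X$ and $G$ \cite{S}.
He replaces $X$ by a simplicial set, identifies $Loc_G(X)$ with a mapping object in simplicial schemes by means of
\cite[Lem. 2.2.6.3]{TV}, and applies Hodge theory to the evaluation map. The recent accounts \cite{B, SZ} take the same route.

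The point of this note is that a finite union of affine spaces will do in place of all this. The transition functions of $\cT$ on the open stars
of a triangulation still make sense when the barycentric coordinates are allowed to be complex, and they then define an algebraic bundle.

\begin{Theorem}[Shende]
Let $\xi \in \rH^{2k}(BG)$ and $C \in \rH^i(X)^\vee$. Then
$$\int_C \xi \in \Hdg{k}{2k-i}(Loc_G(X)).$$
\end{Theorem}

\begin{proof}
We may assume $X$ connected, since in general $\int_C \xi$ is a sum of pullbacks of tautological classes of the components.
The $i$-skeleton of $X$ carries $C$ and is homotopy equivalent to a finite simplicial complex $K$ \cite[Thm. 2C.5]{Ha}.
So $C = f_* c$ for some $f: |K| \to X$ and $c \in \rH_i(|K|)$. Regard $K$ as a collection of nonempty subsets of its vertex set $V$, and let
$$Y_K = \Big\{ z \in \C^V \ \Big| \ \sum_{v} z_v = 1 \ \text{ and } \ \{v \mid z_v \neq 0\} \in K \Big\}.$$
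The points of $Y_K$ with nonnegative real coordinates form $|K|$; write $\iota: |K| \to Y_K$ for the inclusion.
The set $Y_K$ is the union of the complex affine spans of the simplices, so it is an affine variety.

\medskip

{\em The tautological bundle extends algebraically to $Y_K$.}
The Zariski open sets $U_v = \{z_v \neq 0\}$ cover $Y_K$, and by definition several of them meet only if their indices form a simplex of $K$.
For a simplex $\sigma$, the set $|K| \cap \bigcap_{v \in \sigma} U_v$ is star-shaped about the barycenter of $\sigma$.
Hence $f$ has lifts $s_v : |K| \cap U_v \to \widetilde X$, and on overlaps $s_w = s_v \gamma_{vw}$ for unique constants $\gamma_{vw} \in \pi$.
These are defined whenever $\{v, w\} \in K$, and satisfy $\gamma_{uv} \gamma_{vw} = \gamma_{uw}$ whenever $\{u,v,w\} \in K$.
Since $\rho \mapsto \rho(\gamma_{vw})$ is a regular map $R \to G$, the rule
\begin{equation} \label{eq:glue}
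(\rho, z, a)_w \sim (\rho, z, \rho(\gamma_{vw})\, a)_v, \qquad z \in U_v \cap U_w,
\end{equation}
glues the trivial bundles $R \times U_v \times G$ into an algebraic principal $G$-bundle $\cP$ on $R \times Y_K$.
The action \eqref{eq:action}, applied in each chart, respects \eqref{eq:glue} because $h \rho(\gamma) a = (h \rho(\gamma) h^{-1}) \, ha$.
Thus $\cP$ is an algebraic bundle on $Loc_G(X) \times Y_K$. The maps $(\rho, z, a)_v \mapsto (\rho, s_v(z), a)$ carry \eqref{eq:glue}
to the identification defining $\cT$, and so give an equivariant isomorphism $(1 \times \iota)^* \cP \cong (1 \times f)^* \cT$.
By naturality of characteristic classes,
\begin{equation} \label{eq:same}
\int_C \xi = \xi(\cT) / f_* c = \xi(\cP) / \iota_* c .
\end{equation}

\medskip

{\em All the cohomology of $Y_K$ has type $(0,0)$.}
Induct on the number of simplices. If $K$ has at most one maximal simplex, then $Y_K$ is empty or an affine space.
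Otherwise $K$ is the union of proper subcomplexes $A$ and $B$. Then $Y_K = Y_A \cup Y_B$ and $Y_A \cap Y_B = Y_{A \cap B}$, so by (a)
there is an exact sequence of mixed Hodge structures
$$\rH^{j-1}(Y_{A \cap B}) \to \rH^j(Y_K) \to \rH^j(Y_A) \oplus \rH^j(Y_B).$$
The outer terms have type $(0,0)$, hence so does the middle one.

\medskip

It follows that every linear form on $\rH^i(Y_K)$, and in particular $\iota_* c$, is a morphism of Hodge structures to $\Q(0)$. By (b), the map
$$/\, \iota_* c \ : \ \rH^{2k}(Loc_G(X) \times Y_K) \to \rH^{2k-i}(Loc_G(X))$$
is then a morphism of mixed Hodge structures. The class $\xi(\cP)$ lies in $\Hdg{k}{2k}$ by (c), and its image is $\int_C \xi$ by \eqref{eq:same}.
\end{proof}

\begin{remark}
The last paragraph of the proof is Shende's, as is the idea of giving $X$ a model of weight zero. What has gone is the internal Hom
of simplicial schemes, its comparison with $Loc_G(X)$, and the evaluation map. No other comparison theorem takes their place.
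We never change the presentation $[R/G]$, and we do not even need $\iota$ to be a homotopy equivalence, since we only push a cycle forward along it.
Simplicial schemes survive only inside Deligne's general theory, which is needed to state the theorem. On the other hand, we have used
gluing of principal bundles, so we do not recover the remark in \cite{S} that $BG$ may be replaced by an arbitrary simplicial scheme.
\end{remark}

The main use of the theorem is for a closed oriented surface $\Sigma$. Let $\widetilde{\cM}_n \subset Loc_{\mathrm{PGL}_n}(\Sigma)$ be the
twisted character variety: the component on which lifts to $\mathrm{GL}_n$ of the standard monodromies have product of commutators equal to a
fixed primitive $n$-th root of unity. By a theorem of Markman \cite{M}, the classes $\int_C c_k$ generate the ring $\rH^*(\widetilde{\cM}_n)$;
see \cite{HRV, S} for this formulation. As in \cite{S}, one obtains a second grading on this ring.

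\begin{Corollary}
We have $\rH^*(\widetilde{\cM}_n) = \bigoplus_{k,d} \Hdg{k}{d}(\widetilde{\cM}_n)$. The ideal of relations among the generators is homogeneous
for the grading in which $\int_C c_k$ has degree $k$.
\end{Corollary}

\begin{proof}
Cup product is a morphism of mixed Hodge structures, so by the theorem a monomial of total degree $k$ in the generators lies in $\Hdg{k}{*}$.
These subspaces therefore span. Their sum is direct because $F^k \cap \overline{F}^k \cap W_{2k-1} = 0$ in any mixed Hodge structure.
In particular, each homogeneous part of a relation vanishes separately.
\end{proof}

This describes the weight filtration purely in terms of tautological classes. It is in this form that the weight filtration enters the proofs
\cite{MS, HMMS} of the $P = W$ conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM}.

\subsection*{Appendix: review of the Hodge theory used}

Facts (a)--(c) are standard and have nothing to do with local systems. We record how to read them off from Deligne's papers.
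Recall that a bijective morphism of mixed Hodge structures is an isomorphism, and that Hodge numbers are additive in short exact sequences
\cite[Thm. 2.3.5]{D2}. If a linear algebraic group $\Gamma$ acts on a variety $T$, then $\rH^*([T/\Gamma]) = \rH^*_\Gamma(T)$. Its mixed Hodge
structure is that of the Borel construction \cite[8.3.4]{D3}, and is functorial in the pair $(\Gamma, T)$.

For (a), let $Y = Y' \cup Y''$. The Mayer--Vietoris sequence is assembled from the long exact sequences of the pairs $(Y, Y')$ and
$(Y'', Y' \cap Y'')$, which are sequences of mixed Hodge structures \cite[Prop. 8.3.9]{D3}, and from the excision isomorphism between their
relative groups, which is induced by an algebraic map of pairs.

For (b), embed $G$ in $\mathrm{GL}_n$, and let $E$ be the variety of $n \times N$ matrices of rank $n$. The group $G$ acts freely on $E$, and
$S = (R \times E)/G$ is a variety, being affine over the homogeneous space $E/G$. As $E$ is $2(N-n)$-connected, the pullbacks
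$$\rH^d_G(R \times Y) \to \rH^d_G(R \times E \times Y) \leftarrow \rH^d(S \times Y)$$
are bijective for $N \gg d$, and hence are isomorphisms of mixed Hodge structures. The same holds with $Y$ omitted. So (b) is the K\"unneth
theorem for the varieties $S$ and $Y$ \cite[Prop. 8.2.10]{D3}.

For (c), write $Z = [T/\Gamma]$, so that $\cP$ is a $\Gamma$-equivariant principal $G$-bundle on $T$. Consider the pullbacks
$$\rH^{2k}(BG) = \rH^{2k}_G(pt) \to \rH^{2k}_{\Gamma \times G}(\cP) \leftarrow \rH^{2k}_\Gamma(T).$$
Both are morphisms of mixed Hodge structures. The right one is bijective because $\cP \to T$ is a principal $G$-bundle, and
$\xi(\cP)$ is by definition the class which it sends to the image of $\xi$. Finally, $\rH^{2k}(BG)$ is purely of type $(k,k)$ for every
linear algebraic group $G$ \cite[Thm. 9.1.1]{D3}.

\subsection*{Acknowledgements}
Besides the debt to \cite{S} described above, the variety $Y_K$ is itself old. Its coordinate ring is the ring of polynomial functions in the
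barycentric coordinates, that is, the degree zero part of Sullivan's polynomial de Rham complex \cite{Su}; see also \cite{G}. Polyhedra are
complexified in \cite{Si, KK} to build singular varieties with prescribed fundamental group. Treating flat bundles by means of polynomials
on simplices is familiar from the construction of characteristic classes in algebraic $K$-theory, as in \cite{K}. I claim only the use of $Y_K$
to prove the theorem, which I have not seen elsewhere.

\end{document}
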